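\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Mod}{Mod}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\ML}{\mathcal{ML}}

\begin{document}

\title{Waves and convex cocompact subgroups\\ of the Goeritz group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finitely generated, purely pseudo-Anosov subgroup of the genus-2
Goeritz group, or more generally of the genus-2 handlebody group. Theorems of
Tshishiku and Chesser--Leininger say that $G$ is convex cocompact. We give a
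short proof that needs neither subsurface projections, nor distance formulas,
nor the criterion of Bestvina--Bromberg--Kent--Leininger. It rests on an
elementary inequality for surgery of meridians, from which we obtain a
Lipschitz map from the curve complex to a tree on which $G$ acts freely and
cocompactly.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $V$ be a handlebody of genus 2, and write $S=\partial V$. The mapping
classes of $S$ that extend over $V$ form the \emph{handlebody group}
$\ca H<\Mod(S)$. If $V$ is viewed as one half of the genus-2 Heegaard splitting
of $S^3$, then the elements of $\ca H$ that also extend over the other half
form the \emph{Goeritz group} $\mathbb G$. A subgroup of $\Mod(S)$ is
\emph{purely pseudo-Anosov} if each of its infinite-order elements is
pseudo-Anosov. We give a new proof of the following theorem.

\begin{mainthm}[Convex cocompactness]\label{thm:ccc}
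If $G<\ca H$ is finitely generated and purely pseudo-Anosov, then $G$ is convex
cocompact in $\Mod(S)$. In particular, this holds for such subgroups of
$\mathbb G$.
\end{mainthm}

Theorem \ref{thm:ccc} answers a case of a question of Farb--Mosher
\cite[Question 1.5]{FM}. For $\mathbb G$ it is the main theorem of Tshishiku
\cite{Tsh}, and for $\ca H$ it is due to Chesser--Leininger \cite{CL}. As in
\cite{Tsh}, we work with the standard characterization of Kent--Leininger
\cite[Thm.\ 1.3]{KL} and Hamenst\"adt \cite{Ham}: a finitely generated
$G<\Mod(S)$ is convex cocompact if and only if an orbit map from $G$ to the
curve complex $\ca C(S)$ is a quasi-isometric embedding.

Both earlier proofs go through subsurface projections. Tshishiku classifies the
large holes of the primitive disk complex and proves a distance formula for it.
The proof of Chesser--Leininger is much shorter, and is the simplest that we
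know of. They embed $G$ quasi-isometrically in the disk graph and then apply
three substantial theorems. The distance formulas of Masur--Schleimer \cite{MS}
and Masur--Minsky \cite{MM2} show that $G$ is undistorted in $\Mod(S)$, and
Bestvina--Bromberg--Kent--Leininger \cite{BBKL} show that finitely generated,
undistorted, purely pseudo-Anosov subgroups are convex cocompact. We use none
of these three. Our proof that the orbit map is a quasi-isometric embedding
draws only on disk surgery and textbook facts about laminations.

\paragraph{Techniques.}
The group $\ca H$ acts on a tree $T$ whose vertices are the pairs and the
triples of disjoint nonseparating meridians (\S\ref{sec:waves}). We deduce
Theorem \ref{thm:ccc} in a few lines from the next statement.

\begin{mainthm}[Projection to the tree]\label{thm:projection}
Let $G<\ca H$ be torsion free and purely pseudo-Anosov, and let $T_G\subset T$
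be a $G$-invariant subtree with finite quotient. There are a $G$-equivariant
map $\pi$ from the curves on $S$ to the vertices of $T_G$ and a constant $R$
such that $d_T(\pi(c),\pi(c'))\le R$ whenever $c$ and $c'$ are disjoint.
\end{mainthm}

\begin{rmk}[Relation to earlier work]
The tree $T$ appears in Cho--McCullough \cite{CM}. Waves in genus 2 were
analyzed by Masur \cite{Mas} and by Hamenst\"adt--Hensel \cite{HH}, who use
them to build a closely related tree; \S\ref{sec:waves} is a version of that
material. Passing to $T_G$ and applying the pigeonhole principle there (Lemma
\ref{lem:pigeonhole}) is taken from \cite[\S2.2]{CL}. Projecting a curve to the
place where it is shortest is modeled on Masur--Minsky \cite{MM1}, and passing
from a chain of disjoint curves to a chain of laminations is the argument of
Kobayashi \cite{Kob} and Luo (see \cite{MM1}). Hausdorff limits of meridians
were studied by Casson and Otal; see \cite{BL}. What is new, as far as we know,
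is the halving inequality (Proposition \ref{prop:halving}) and its use in place
of the three theorems above. The other results of \cite{Tsh} are neither used
nor reproved here.
\end{rmk}

\paragraph{About the proof of Theorem \ref{thm:projection}.}
Each step along a path in $T$ is a surgery along an arc, called a wave. On a
path in $T_G$, the intersection number with anything that crosses the waves
boundedly often is halved at regular intervals, up to an additive error. We
define $\pi(c)$ as a vertex where $c$ is shortest. If disjoint curves had
distant projections, then in the limit we would get a line in $T_G$ and two
laminations, one containing waves for each direction of the line. The halving
inequality now applies twice. First it shows that a limit lamination fills,
since otherwise some curve would stay short along a ray and so be fixed by a
nontrivial element of $G$. It follows that the two laminations support a common
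measure. The intersection numbers of this measure are then halved in both
directions along the line, which is impossible.

\section{Background and auxiliary results}

\subsection{Curves and laminations}

Fix a hyperbolic metric on $S$. A \emph{curve} is a simple closed geodesic, a
\emph{lamination} is a geodesic lamination, and to \emph{cross} is to intersect
transversely. Curves are regarded as points of the space $\ML$ of measured
laminations. The intersection number $i(\cdot,\cdot)$ on $\ML$ is continuous
and homogeneous, and it vanishes exactly when the supports do not cross.

For $\mu\in\ML$ and a geodesic arc $w$, we write $i(\mu,w)$ for the $\mu$-mass
of the set of points where $\mu$ crosses $w$. This is zero if $w$ lies in a
leaf of a lamination containing the support of $\mu$. For a finite set of
curves $F$, put $i(\mu,F)=\sum_{f\in F}i(\mu,f)$. We say $F$ \emph{fills} if
$i(c,F)>0$ for every curve $c$; in this case $F$ cuts $S$ into finitely many
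compact convex polygons. A minimal lamination \emph{fills} if its complementary
regions are ideal polygons. We use the following standard facts; see
\cite[Chs.\ 3--4]{CB}, \cite[Ch.\ 4]{CEG}, and \cite{Bon}.

\begin{enumerate}
\item[(L1)] If $F$ fills, then $\{\mu\in\ML: i(\mu,F)=1\}$ is compact, and for
each $K$ only finitely many curves $c$ satisfy $i(c,F)\le K$.
\item[(L2)] Any sequence of curves has a subsequence $c_n$ that converges to a
lamination $\lambda$ in the Hausdorff topology. Limits of subarcs of the $c_n$
of bounded length lie in leaves of $\lambda$. If $t_nc_n\to\nu$ in $\ML$, then
$\nu$ is supported in $\lambda$.
\item[(L3)] A lamination consists of finitely many disjoint minimal
sublaminations and finitely many other leaves. If a minimal lamination is not a
curve and does not fill, then its complement contains a \emph{crown}: an
annulus bounded on one side by a curve, and on the other by a finite cycle of
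leaves in which consecutive leaves are asymptotic.
\item[(L4)] If a minimal lamination $\lambda_0$ fills, then every nonzero
$\mu\in\ML$ that does not cross $\lambda_0$ has support $\lambda_0$.
\end{enumerate}

\begin{lem}[Filling criterion]\label{lem:filling}
If every curve crosses the lamination $\lambda$ infinitely many times, then
every minimal sublamination $\lambda_0\subset\lambda$ fills.
\end{lem}

\begin{proof}
A leaf of $\lambda$ does not cross $\lambda$, so $\lambda_0$ is not a curve. If
$\lambda_0$ does not fill, take a crown in its complement, with boundary curve
$c$. At each point where $\lambda$ crosses $c$, a half-leaf enters the crown.
It can neither return to $c$ nor cross $\lambda_0$, so it runs out a spike and
is asymptotic to $\lambda_0$. Hence a leaf that crosses $c$ does so at most
twice, and lies in no minimal sublamination. By (L3), $c$ crosses $\lambda$
only finitely many times.
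\end{proof}

\subsection{Cut systems and waves}\label{sec:waves}

A \emph{meridian} is a curve that bounds a disk in $V$. A \emph{cut system} is
a set of two disjoint nonseparating meridians, and a \emph{triple} is a set of
three. A cut system cuts $S$ into a four-holed sphere. A triple cuts $S$ into
two pairs of pants, each bounded by one copy of each of the three curves. Let
$T$ be the graph whose vertices are the cut systems and the triples, with each
triple joined to the three cut systems it contains. The group $\ca H$ acts on
$T$.

By a \emph{path} we mean the sequence $(Z_k)$ of successive cut systems on an
edge path in $T$ without backtracking. The triple between $Z_k$ and $Z_{k+1}$
is
\[P_k=Z_k\cup\{b_k\}=Z_{k+1}\cup\{a_k\},\]
so step $k$ removes the curve $a_k$ and adds the curve $b_k$. Since
$P_{k-1}\neq P_k$, we have $a_{k-1}\ne b_k$. A \emph{$k$-wave} is an embedded
geodesic arc that meets $P_k$ exactly in its two endpoints, both of which lie
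on $a_k$. It is an essential arc in one of the two pairs of pants, because
geodesics do not form bigons.

\begin{lem}[Nested waves]\label{lem:nested}
For any path $Z_0,\dots,Z_n$ with $n\ge2$, there are arcs
\[w_0\subset w_1\subset\dots\subset w_{n-2}\subset b_{n-1}\]
such that each $w_k$ is a $k$-wave.
\end{lem}

\begin{proof}
Fix $0<k<n$, and let $x$ be either the curve $b_k$ or a $k$-wave. It is enough
to find a $(k-1)$-wave in $x$. Cut $S$ along $Z_k$ to get a four-holed sphere
$W$. Its interior contains the distinct curves $a_{k-1}$ and $b_k$, which must
cross each other. A $k$-wave has both ends on one boundary component of $W$, so
it cuts $W$ into an annulus and a pair of pants. It is therefore disjoint from
only one curve in the interior of $W$, namely $b_k$. So in either case $x$
crosses $a_{k-1}$, and it does so an even number of times because $a_{k-1}$
separates $W$. The subarc of $x$ between two consecutive crossings is a
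$(k-1)$-wave.
\end{proof}

\begin{cor}[see \cite{CM}]
The graph $T$ is a tree.
\end{cor}

\begin{proof}
In Lemma \ref{lem:nested}, $b_{n-1}\in Z_n$ crosses $a_0\in Z_0$. Thus
$Z_n\ne Z_0$, and $T$ has no cycles. Connectivity is classical disk surgery
(see \cite[\S4]{HH}). If cut systems $Z,Z'$ cross, then surgery along an
outermost arc replaces one curve of $Z$ by a meridian disjoint from $Z$, giving
a cut system that has fewer intersections with $Z'$. Distinct cut systems that
do not cross lie in a common triple.
\end{proof}

\begin{lem}[Surgery inequality]\label{lem:surgery}
If $w$ is a $k$-wave and $\mu\in\ML$, then
\[i(\mu,Z_{k+1})\le i(\mu,a_k)+2\,i(\mu,w).\]
\end{lem}

\begin{proof}
The endpoints of $w$ divide $a_k$ into two half-open arcs $a',a''$. The wave
cuts its pair of pants into two annuli, so the loops $a'\cup w$ and
$a''\cup w$ are homotopic to the two curves $e',e''$ of $Z_{k+1}$. In the
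universal cover, a geodesic that crosses a lift of $e'$ meets the corresponding
lift of $a'\cup w$, and so crosses one of its segments. (If it contains a
segment, then it crosses an adjacent one.) Hence
$i(\mu,e')\le i(\mu,a')+i(\mu,w)$. Add this to the same inequality for $e''$.
\end{proof}

\section{Halving inequality for $T_G$}

Let $G$ and $T_G$ be as in Theorem \ref{thm:projection}. A pseudo-Anosov class
preserves no nonempty finite set of curves, so $G$ acts freely on the set of
curves and on $T_G$. As the quotient is finite, $T_G$ is locally finite, and
orbit maps $G\to T_G$ are quasi-isometries by the \v Svarc--Milnor lemma.

\begin{lem}[No meridian survives long]\label{lem:pigeonhole}
There is an integer $L$ such that, for every path $Z_0,\dots,Z_L$ in $T_G$,
\begin{enumerate}
\item[(i)] each curve of $Z_0$ equals $a_j$ for some $0\le j<L$, and
\item[(ii)] $Z_0\cup\dots\cup Z_L$ fills.
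\end{enumerate}
Moreover, every curve belongs to fewer than $L$ vertices of $T_G$.
\end{lem}

\begin{proof}
Take $L$ greater than the number of $G$-orbits of pairs $(v,c)$, where $v$ is a
vertex of $T_G$ and $c\in v$. Since $G$ acts freely on curves, distinct pairs
with the same $c$ lie in distinct orbits. This gives the last assertion, and
(i) follows. For (ii), a curve that crosses none of $Z_0,\dots,Z_L$ would
belong to each of the $L$ pants decompositions $P_0,\dots,P_{L-1}$.
\end{proof}

We fix this $L$ from now on.

\begin{prop}[Halving inequality]\label{prop:halving}
Let $Z_0,\dots,Z_L$ be a path in $T_G$, and let $\mu\in\ML$. Suppose that for
each $0\le k<L$ some $k$-wave $w_k$ satisfies $i(\mu,w_k)\le N$. Then
\[i(\mu,Z_L)\le \tfrac12\, i(\mu,Z_0)+2NL.\]
\end{prop}

\begin{proof}
Put $s_k=i(\mu,Z_k)$. Lemma \ref{lem:surgery} gives
\[s_{k+1}\le i(\mu,a_k)+2N\le s_k+2N.\]
One of the two curves of $Z_0$ contributes at most half of $s_0$. By Lemma
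\ref{lem:pigeonhole}(i) it is $a_j$ for some $j<L$, so
$s_{j+1}\le\frac12s_0+2N$. Each of the remaining $L-j-1$ steps adds at most
$2N$.
\end{proof}

\begin{rmk}[A shortcut]
A reader willing to quote \cite{BBKL}, as \cite{CL} does, can conclude at this
point that $G$ is convex cocompact. Fix a cut system $Z_0$ in $T_G$, take
$g\in G$, and let $Z_0,\dots,Z_n=gZ_0$ be the path between them, with $n\ge2$.
The curve $b_{n-1}$ crosses $Z_{n-2}$, and it does not cross the waves that it
contains. Lemma \ref{lem:surgery} and Proposition \ref{prop:halving}, with
$N=0$, give
\[i(b_{n-1},Z_0)\ge 2^{\lfloor (n-2)/L\rfloor}.\]
Hence the hyperbolic length of $gZ_0$ grows exponentially in $n$. Each of
finitely many generators of $\Mod(S)$ multiplies lengths by a bounded factor,
so the word length of $g$ in $\Mod(S)$ grows at least linearly in $n$. Thus $G$
is undistorted, and \cite{BBKL} applies. The next section does not use this
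remark.
\end{rmk}

\section{Purely pseudo-Anosov subgroups are convex cocompact}

We first deduce the main theorem, and then construct the projection.

\begin{proof}[Proof of Theorem \ref{thm:ccc}, given Theorem \ref{thm:projection}]
The group $\Mod(S)$ is virtually torsion free, and passing to a finite-index
subgroup does not affect whether an orbit map is a quasi-isometric embedding.
So assume $G$ is torsion free. Fix a vertex $v$ of $T$, and let $T_G$ be the
union of the $G$-translates of the segments $[v,sv]$, where $s$ runs over a
finite generating set. This is an invariant subtree with finite quotient. For a
curve $c$ and $g\in G$, Theorem \ref{thm:projection} gives
\[d_T(\pi(c),g\pi(c))\le R\,d_{\ca C(S)}(c,gc).\]
The orbit map $G\to T_G$ is a quasi-isometry, so $d_{\ca C(S)}(c,gc)$ is
bounded below linearly in the word length of $g$. The linear upper bound is the
triangle inequality.
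\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:projection}]
For each cut system $Z$ in $T_G$, choose a finite filling set $F_Z\supset Z$.
For each curve $c$, let $\pi(c)$ be a cut system $Z$ in $T_G$ that minimizes
the positive integer $i(c,F_Z)$. Both choices can be made equivariantly,
because $G$ acts freely on vertices and on curves.

Suppose that no $R$ works. Then there are pairs of disjoint curves
$c_n^-,c_n^+$ whose projections are joined by paths
\[\pi(c_n^-)=Z^n_{-p_n},\ \dots,\ Z^n_0,\ \dots,\ Z^n_{q_n}=\pi(c_n^+)\]
in $T_G$ with $p_n,q_n\to\infty$. The tree $T_G$ is locally finite with finite
quotient. After translating by elements of $G$ and passing to a subsequence, we
may therefore assume that there is a path $(Z_k)_{k\in\Z}$ such that, for each
$k$, we have $Z^n_k=Z_k$ for all large $n$. Write $|c|=i(c,F_{Z_0})$.

Let $m_n^+\in\pi(c_n^+)$ be the curve added in the last step of the $n$-th
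path, and let $m_n^-\in\pi(c_n^-)$ be the curve added in the last step of its
reverse. By (L1) and (L2), along a further subsequence,
\[\frac{c_n^\pm}{|c_n^\pm|}\to\mu_\pm
\quad\text{and}\quad
\frac{m_n^\pm}{|m_n^\pm|}\to\nu_\pm
\quad\text{in }\ML\setminus\{0\},\]
and $m_n^\pm$ has a Hausdorff limit $\lambda_\pm$, which contains the support
of $\nu_\pm$. We reach a contradiction in three steps.

\paragraph{Step 1: the limits contain waves.}
Fix $k\in\Z$. For large $n$, Lemma \ref{lem:nested} gives nested waves
$w^n_k\subset\dots\subset w^n_{k+L-1}\subset m_n^+$ for the path
$Z_k,\dots,Z_{k+L}$. The interior of $w^n_k$ then misses
$Z_k\cup\dots\cup Z_{k+L}$, which fills by Lemma \ref{lem:pigeonhole}(ii). So
the length of $w_k^n$ is bounded independently of $n$.

Along a subsequence, the arcs $w_k^n$ therefore lie in the same pair of pants
$Q$, and have convergent lifts that join the same two distinct boundary lines
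of the universal cover of $Q$. The limit also joins these two lines, and its
image lies in a leaf of $\lambda_+$ by (L2), so this image is a $k$-wave. Thus
for every $k\in\Z$, some leaf of $\lambda_+$ contains a $k$-wave.
Symmetrically, the leaves of $\lambda_-$ contain a wave for every step of the
reversed path.

\paragraph{Step 2: the minimal sublaminations of $\lambda_+$ fill.}
If not, then by Lemma \ref{lem:filling} some curve $c$ crosses $\lambda_+$ in
only $N<\infty$ points. Step 1 and Proposition \ref{prop:halving} give
\[i(c,Z_{k+L})\le\tfrac12\,i(c,Z_k)+2NL\quad\text{for all }k,\]
so $i(c,Z_k)$ is bounded for $k\ge0$. There are finitely many $G$-orbits of
paths with $L$ steps in $T_G$. Hence there is one such path $\sigma$ with
$(Z_k,\dots,Z_{k+L})=g_k\sigma$ for infinitely many $k\ge0$, where the
$g_k\in G$ are distinct. The curves $g_k^{-1}c$ have bounded intersection with
the curves of $\sigma$, which fill. By (L1), two of the $g_k^{-1}c$ coincide.
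This is impossible, since $G$ acts freely on curves.

\paragraph{Step 3: halving in both directions.}
A curve belongs to only finitely many vertices of $T_G$, while the vertices
$\pi(c_n^\pm)$ leave every finite set. So no curve occurs infinitely often
among the $m_n^\pm$, and $|m_n^\pm|\to\infty$ by (L1). The definition of $\pi$
gives
\[i(c_n^\pm,m_n^\pm)\le i\big(c_n^\pm,F_{\pi(c_n^\pm)}\big)\le|c_n^\pm|.\]
Divide by $|c_n^\pm|\,|m_n^\pm|$ and let $n\to\infty$. Together with
$i(c_n^+,c_n^-)=0$, this yields
\[i(\nu_+,\mu_+)=i(\mu_+,\mu_-)=i(\mu_-,\nu_-)=0.\]

Let $\lambda_0$ be a minimal sublamination of $\lambda_+$. It fills by Step 2,
and $\nu_+$ does not cross it. Applying (L4) four times, we find in turn that
$\nu_+$, $\mu_+$, $\mu_-$, and $\nu_-$ have support $\lambda_0$. In particular
$\nu_+$ is supported in both $\lambda_+$ and $\lambda_-$, so it crosses none of
the waves from Step 1. Apply Proposition \ref{prop:halving} with $N=0$, first
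to $Z_L,\dots,Z_0$ and then to $Z_0,\dots,Z_L$:
\[i(\nu_+,Z_0)\le\tfrac12\,i(\nu_+,Z_L)\le\tfrac14\,i(\nu_+,Z_0).\]
Thus $i(\nu_+,Z_0)=0$, which is a contradiction because $\lambda_0$ fills.
\end{proof}

\begin{thebibliography}{BBKL20}
\setlength{\itemsep}{0pt}

\bibitem[BBKL20]{BBKL}
M.~Bestvina, K.~Bromberg, A.~E. Kent, and C.~J. Leininger.
Undistorted purely pseudo-Anosov groups.
\emph{J. Reine Angew. Math.}, 760:213--227, 2020.

\bibitem[BL23]{BL}
I.~Biringer and C.~Lecuire.
Homoclinic leaves, Hausdorff limits and homeomorphisms.
arXiv:2310.18412, 2023.

\bibitem[Bon01]{Bon}
F.~Bonahon.
Geodesic laminations on surfaces.
\emph{Contemp. Math.}, 269:1--37, 2001.

\bibitem[CB88]{CB}
A.~J. Casson and S.~A. Bleiler.
\emph{Automorphisms of surfaces after Nielsen and Thurston}.
Cambridge University Press, 1988.

\bibitem[CEG87]{CEG}
R.~D. Canary, D.~B.~A. Epstein, and P.~Green.
Notes on notes of Thurston.
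In \emph{Analytical and geometric aspects of hyperbolic space}, pages 3--92.
Cambridge University Press, 1987.

\bibitem[CL23]{CL}
M.~Chesser and C.~J. Leininger.
Purely pseudo-Anosov subgroups of the genus two handlebody group.
arXiv:2304.02570, 2023.

\bibitem[CM09]{CM}
S.~Cho and D.~McCullough.
The tree of knot tunnels.
\emph{Geom. Topol.}, 13:769--815, 2009.

\bibitem[FM02]{FM}
B.~Farb and L.~Mosher.
Convex cocompact subgroups of mapping class groups.
\emph{Geom. Topol.}, 6:91--152, 2002.

\bibitem[Ham05]{Ham}
U.~Hamenst\"adt.
Word hyperbolic extensions of surface groups.
arXiv:math/0505244, 2005.

\bibitem[HH21]{HH}
U.~Hamenst\"adt and S.~Hensel.
The geometry of the handlebody groups II: Dehn functions.
\emph{Michigan Math. J.}, 70:23--53, 2021.

\bibitem[KL08]{KL}
A.~E. Kent and C.~J. Leininger.
Shadows of mapping class groups: capturing convex cocompactness.
\emph{Geom. Funct. Anal.}, 18:1270--1325, 2008.

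\bibitem[Kob88]{Kob}
T.~Kobayashi.
Heights of simple loops and pseudo-Anosov homeomorphisms.
\emph{Contemp. Math.}, 78:327--338, 1988.

\bibitem[Mas86]{Mas}
H.~Masur.
Measured foliations and handlebodies.
\emph{Ergodic Theory Dynam. Systems}, 6:99--116, 1986.

\bibitem[MM99]{MM1}
H.~Masur and Y.~Minsky.
Geometry of the complex of curves I: Hyperbolicity.
\emph{Invent. Math.}, 138:103--149, 1999.

\bibitem[MM00]{MM2}
H.~Masur and Y.~Minsky.
Geometry of the complex of curves II: Hierarchical structure.
\emph{Geom. Funct. Anal.}, 10:902--974, 2000.

\bibitem[MS13]{MS}
H.~Masur and S.~Schleimer.
The geometry of the disk complex.
\emph{J. Amer. Math. Soc.}, 26:1--62, 2013.

\bibitem[Tsh21]{Tsh}
B.~Tshishiku.
Convex-compact subgroups of the Goeritz group.
arXiv:2109.06981, 2021.

\end{thebibliography}

\section*{Notation guide}

\begin{tabular}{ll}
$\ca H$, $\mathbb G$ & handlebody group and Goeritz group in genus 2\\
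$T$, $T_G$ & tree of cut systems and triples; a $G$-cocompact subtree\\
$Z_k$, $P_k$ & cut systems and triples along a path\\
$a_k$, $b_k$ & meridians removed and added at step $k$\\
$L$ & constant of Lemma \ref{lem:pigeonhole}\\
$F_Z$ & filling set chosen for the cut system $Z$\\
$\pi(c)$ & cut system $Z$ in $T_G$ that minimizes $i(c,F_Z)$
\end{tabular}

\end{document}
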